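# A lower bound for Burgers turbulence in the Fermi-Pasta-Ulam-Tsingou chain, uniform in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, after the shock time, the energy spectrum of a long wave in the Fermi-Pasta-Ulam-Tsingou chain is at least as broad as the Burgers spectrum $k^{-2}$. The time-averaged fraction of energy beyond wavenumber $K$, measured with a smooth weight, exceeds $c/K$ on the whole range $1\ll K\ll N\varepsilon^{1/4}$. The theorem concerns the non-integrable lattice itself, and holds at fixed small specific energy $\varepsilon$, uniformly in the number of particles $N$. We also prove that a $k^{-2}$ law with an exponential cut-off at $N\varepsilon^{1/4}$ cannot be a uniform upper bound. If the amplitude stays small, the lower bound holds with the exact constant of the Burgers sawtooth, and an explicit bound holds for every orbit on every long enough time window.

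*– Introduction.* A nonlinear lattice excited at long wavelengths can reach equilibrium only by sending energy to short wavelengths. The standard model for this process is the Fermi-Pasta-Ulam-Tsingou (FPUT) chain [1],

$$H=\sum_{j=1}^N\Big[\frac{p_j^2}{2}+V(q_{j+1}-q_j)\Big],\qquad V(z)=\frac{z^2}{2}+\alpha\frac{z^3}{3}+\beta\frac{z^4}{4}.\tag{1}$$

At small specific energy $\varepsilon=E/N$ the energy is observed to spread over about $k_c=N\varepsilon^{1/4}$ modes [2].

Gallone, Marian, Ponno and Ruffo [3] related this spreading to the formation of a shock. They formally reduced the chain to two generalised Burgers equations, whose Fourier Energy Spectrum (FES) decays as $k^{-8/3}$ at the shock time $t_s$. For $t>t_s$ they predicted $E_k\sim k^{-2}$ up to $k\sim k_c$, from a heuristic sawtooth argument and from simulations. The theory was developed in [4,5], and [4] describes the thermodynamic limit after $t_s$ as an open problem.

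Rigorous results are more limited. The chain follows the nonlinear wave equation while the solution of the latter is smooth [6]. It ceases to do so at shocks, for a class of potentials and under a boundedness assumption [7]. Upper bounds on the spreading of a low-mode excitation are known at small total energy [8]. Two-sided $k^{-2}$ estimates are known for the viscous Burgers equation [9], where they rely on dissipation and on a maximum principle.

The closest result we know is stated in Sec. 5.1 of the survey [10], following ideas of Kuksin. For the Korteweg-de Vries equation with small dispersion coefficient $\mu'$ and sinusoidal datum, some derivative of order at most five reaches $(\mu')^{-1/4}$. The survey reports that the application to the chain is in progress. In this Letter we estimate the FES of the chain itself after the shock, scale by scale.

*– Main results.* We measure the energy beyond wavenumber $K$ by

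$$\mathcal E_K(t)=\sum_{-N/2<k\le N/2}\frac{k^2}{k^2+K^2}\,E_k(t).\tag{2}$$

A spectrum $k^{-\zeta}$ with $1<\zeta<3$ gives $\mathcal E_K\sim K^{1-\zeta}$. Theorem 1 shows that $\mathcal E_K\gtrsim E/K$ in time average, immediately after $t_s$, for $1\ll K\ll k_c$. Thus $\zeta\le2$, and the cascade covers an extensive range of modes. Theorem 2 shows that the truncated $k^{-2}$ law does not bound the FES from above. Neither theorem assumes an a priori bound on the orbit. Theorem 3 gives explicit constants when the amplitude stays small. All proofs are in the Supplemental Material.

*– Model, initial conditions and shock time.* We take periodic boundary conditions, zero total momentum, $\alpha\ne0$ and $V''>0$. Multiplying $q$ and $p$ by $\alpha$, we may assume

$$\alpha=1,\qquad \beta>1/3 .$$

This includes the case $\beta=1/2$ simulated in [3]. With $r_j=q_{j+1}-q_j$ and the unitary discrete Fourier transform, the mode energies are $E_k=(|\hat p_k|^2+|\hat r_k|^2)/2$.

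On the unit circle, set $r(x)=r_j$ for $j\le Nx<j+1$, and $p(x)=p_j$ for $j-\frac12\le Nx<j+\frac12$. We write $\langle\cdot\rangle$ for the spatial mean and define

$$a=\sqrt\varepsilon,\qquad \tau=\frac tN,\qquad s=a\tau,\qquad L=\frac{r+p}{2a},\qquad R=\frac{r-p}{2a}.$$

Fix two real trigonometric polynomials $\lambda_0,\rho_0$ of zero mean with $\langle\lambda_0^2+\rho_0^2\rangle=1$. An orbit is called *$\gamma$-admissible* if

$$\varepsilon\le\gamma,\qquad \big\langle(L-\lambda_0)^2+(R-\rho_0)^2\big\rangle\big|_{t=0}\le\gamma .$$

The single-mode data of [3] correspond to $\lambda_0=\sqrt2\cos\theta\cos2\pi x$ and $\rho_0=-\sqrt2\sin\theta\cos2\pi x$. They are admissible once $\varepsilon$ and $1/N$ are small. The value $\theta=0$ gives the left Travelling Wave Excitation (TWE).

The solutions of

$$\lambda_s=\lambda\lambda_y,\qquad \rho_s=-\rho\rho_y\tag{3}$$

with data $\lambda_0,\rho_0$ are smooth for $s<s_*$, where $1/s_*=\max\{\max\lambda_0',\max(-\rho_0')\}$. We set $t_s=Ns_*/a$, which is the shock time of [3] to leading order.

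*– Beyond the shock time.* A bar denotes the average over $t_s\le t\le(1+\vartheta)t_s$.

**Theorem 1.** *There are $c,\vartheta_0>0$, depending only on $\beta,\lambda_0,\rho_0$, with the following property. For each $\vartheta\in(0,\vartheta_0]$ there is $\gamma>0$ such that every $\gamma$-admissible orbit satisfies*

$$\overline{\mathcal E_K}\ \ge\ c\,\vartheta\,\frac EK\qquad\text{for all}\quad \frac1\gamma\le K\le\gamma N\varepsilon^{1/4}.\tag{4}$$

Since $\gamma$ does not depend on $N$, one can let $N\to\infty$ at fixed $\varepsilon$. The theorem has three direct consequences.

- No bound $\overline{E_k}\le ME|k|^{-\zeta}$ with $\zeta>2$ holds for all $k$, uniformly in $N$. In particular, $k^{-8/3}$ cannot remain an upper bound for any positive fraction of $t_s$.
- A bound $\overline{E_k}\le MEk^{-2}e^{-|k|/k_1}$ forces $k_1\ge c\vartheta\gamma k_c/(2M)$, so any cut-off is extensive.
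- For large $k_c$, one has $\overline{\sum|k|E_k}\gtrsim E\ln k_c$ and $\overline{\sum k^2E_k}\gtrsim Ek_c$. These follow by integrating (4) in $K$ and by taking $K=\gamma k_c$, respectively.

The threshold $t_s$ is sharp: on earlier windows (4) fails for slowly growing $K$ (Sec. II).

The idea of the proof is as follows. After averaging over a length $1/K$, the primitive of a left-moving wave obeys a Hamilton-Jacobi equation, forced by the stress of the discarded modes. The Hopf-Lax formula makes a suitable minimum of this primitive rise after $t_s$. At a minimum the gradient vanishes, so only the stress can raise it, and the stress is controlled by $K\mathcal E_K/E$.

The difficulty is that, in the thermodynamic limit, energy conservation gives no useful pointwise bound on the amplitude or on the counter-propagating wave. We correct the primitive in two different ways, using the density $rp$. The corrections are uniformly small, but they give the uncontrolled terms the sign needed in each half of the argument.

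**Theorem 2.** *For every $M,\vartheta>0$ there is $\gamma>0$ such that no $\gamma$-admissible orbit with $k_c\ge1/\gamma$ satisfies*

$$E_k(t)\le ME\,k^{-2}e^{-|k|/(Mk_c)}\qquad\text{for all }k\ne0,\quad t_s\le t\le(1+\vartheta)t_s .\tag{5}$$

Hence the FES exceeds the truncated sawtooth spectrum by a factor that diverges as $\varepsilon\to0$ and $k_c\to\infty$. This is consistent with the peak at large $k$ seen in [3], although the theorem does not locate the excess.

*– Amplitude and persistence of the FES.* For the left TWE, the entropy solution of (3) has a jump $J(s)=2\sqrt2\sin\chi$, where $\chi\in(0,\pi)$ solves $\chi=(s/s_*)\sin\chi$. We set $J=0$ for $s\le s_*$. The sawtooth spectrum $E_k/E=J^2/(2\pi k)^2$ gives $K\mathcal E_K/E\to J^2/(4\pi)$.

**Theorem 3.** *Fix $S>0$. Consider a sequence of orbits and wavenumbers with $K\to\infty$, $K/k_c\to0$, and $\max_j(|r_j|+|p_j|)\to0$ uniformly for $0\le s\le S$. For the left TWE,*

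$$\liminf\ K\int_0^S\frac{\mathcal E_K}{E}\,ds\ \ge\ \frac1{4\pi}\int_0^SJ^2\,ds .\tag{6}$$

*For arbitrary initial conditions,*

$$\liminf\ K\int_0^S\frac{\mathcal E_K}{E}\,ds\ \ge\ \frac{S-1}{2\pi}.\tag{7}$$

The amplitude hypothesis follows from energy conservation when $N^{-4}\ll\varepsilon\ll N^{-1}$. At larger energies it is an assumption. Since (7) allows any initial condition, its window can be placed at any time along an orbit.

*– Conclusions.* We have proved the lower half of the post-shock law proposed in [3], on the predicted extensive range and for the exact lattice dynamics. We have also shown that its upper half, in the form (5), is false. The estimates are averaged in time and summed over modes, and $\gamma$ is not explicit. They do not give a mode-by-mode asymptotic law, and they do not address the exponent $8/3$ at the instant $t_s$.

---

# SUPPLEMENTAL MATERIAL

We work along sequences of orbits with $a\to0$ and $aN^2=k_c^2\to\infty$. For Theorems 1 and 2 the orbits are $\gamma$-admissible with $\gamma\to0$, and we put $\delta=\vartheta s_*$ and $I=[s_*,s_*+\delta]$. Constants $c,C$ do not depend on $\delta$. Terms $o(1)$ and $O(a)$ are uniform in space and time, but may depend on $\delta$ and on fixed test functions.

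The reflection $q_j\to-q_{-j}$ exchanges $L(x)$ and $R(-x)$. We may therefore assume $\lambda_0'(y_*)=1/s_*$ at some point $y_*$, and we set $\lambda_*=\lambda_0(y_*)$.

## I. Coarse graining: from the lattice dynamics to bounds on the stress

Let $A$ be the average over a centred window of length $1/N$, so that $Af_x=N[f(x+\frac1{2N})-f(x-\frac1{2N})]$. The lattice equations are exactly $r_\tau=Ap_x$ and $p_\tau=A[V'(r)]_x$. With $Z=L+R$ they read

$$L_\tau=A(L+aG)_x,\qquad R_\tau=-A(R+aG)_x,\qquad G=\tfrac12Z^2+\tfrac\beta2aZ^3.\tag{S-1}$$

Since $\beta>1/3$, we have $V''\asymp1+z^2$, $V\asymp z^2+z^4$ and

$$b(z,z'):=(z-z')\big(V'(z)-V'(z')\big)\asymp(1+z^2)(z-z')^2+(z-z')^4.\tag{S-2}$$

Energy conservation gives

$$\big\langle L^2+R^2+\tfrac13aZ^3+\tfrac\beta4a^2Z^4\big\rangle=1,\qquad\langle L^2+R^2+a^2Z^4\rangle\le C.\tag{S-3}$$

We first bound the anharmonic increments by the FES. For integer $m$, summation by parts yields the virial identity

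$$\frac d{dt}\sum_j(q_{j+m}-q_j)(p_{j+m}-p_j)=\sum_j(p_{j+m}-p_j)^2-\sum_jb(r_{j+m},r_j).$$

The sum on the left is at most $C|m|E$ in modulus. Write $\Delta_hf=f(\cdot+h)-f$ and $B(h)=\langle b(r(\cdot+h),r)\rangle$. On any time interval, for $h=m/N$,

$$\Big|\int\big(B(h)-\|\Delta_hp\|_2^2\big)ds\Big|\le Ca^3|h|,\qquad \|\Delta_hr\|_2^2+\|\Delta_hp\|_2^2=8a^2\sum_k\sin^2(\pi kh)\frac{E_k}E.\tag{S-4}$$

The three increment functions are linear in $h$ between multiples of $1/N$. Hence, for $\ell\ge4/N$,

$$\mathcal D(s):=\frac1{a^2\ell^2}\int_{-\ell}^{\ell}B(h)\,dh\qquad\text{satisfies}\qquad\int\mathcal D\,ds\le\frac C\ell\int\frac{\mathcal E_{1/\ell}}E\,ds+Ca.\tag{S-5}$$

Let $\phi(x)=\ell^{-1}\phi_1(x/\ell)$, where $\phi_1$ is a fixed smooth even probability density supported in $[-\frac14,\frac14]$. Put $n=N\ell$ and assume $\ell\to0$, $an^2\to\infty$. For $\ell=1/K$ this is precisely $1\ll K\ll k_c$. The filtered fields $\tilde r=\phi*r$ and $\tilde p=\phi*Ap$ satisfy

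$$\tilde r_\tau=\tilde p_x,\qquad\tilde p_\tau=[V'(\tilde r)+\sigma]_x,\qquad\sigma=A^2\phi*V'(r)-V'(\tilde r).\tag{S-6}$$

We define $\tilde L,\tilde R,\tilde Z$ from $\tilde r,\tilde p$ as before. They obey the inequality in (S-3).

Fix $x$ and regard $\tilde r=\tilde r(x)$ as a constant. Taylor's formula gives

$$\sigma=V''(\tilde r)\,(A^2\phi-\phi)*(r-\tilde r)+A^2\phi*\big[(1+3\beta\tilde r)(r-\tilde r)^2+\beta(r-\tilde r)^3\big],\tag{S-7}$$

with $|A^2\phi-\phi|\le C/(n^2\ell)$. Let $w=1+|\tilde r|$ and $X=|r(x')-\tilde r|$, and let $\mathrm{av}$ be the average over $|x'-x|\le\ell/2$. Then

$$|\sigma|\le C\,\mathrm{av}(n^{-2}w^2X+wX^2+X^3),\qquad\ell|\tilde r_x|\le C\,\mathrm{av}X .$$

With $D=\mathrm{av}(w^2X^2+X^4)$, the inequalities of Young and Hölder give

$$w|\sigma|\le CD+n^{-4}w^4,\qquad\ell|\tilde r_x\sigma|\le C\,\mathrm{av}(n^{-2}w^2X^2+wX^3+X^4)\le CD.\tag{S-8}$$

The function $b$ is symmetric, and the right side of (S-2) is convex in $z'$. By Jensen's inequality, $D$ is therefore at most $C$ times the double average of $b(r(x'),r(x''))$ over the window. It follows that $D\le Ca^2\mathcal D$ and $\langle D\rangle\le C\ell a^2\mathcal D$. We conclude that

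$$\frac{w|\sigma|}{a^2}\le C\mathcal D+o(1)\,w^4,\qquad\frac{\|\tilde r_x\sigma\|_1}{a^2}\le C\mathcal D.\tag{S-9}$$

## II. Comparison with the Burgers equations near the shock time

We need a standard averaging property. Let $f(y,s)$ and $g(y,s)$ be continuous and periodic in $y$, with $\langle f\rangle=0$. Then

$$\int_{s_1}^{s_2}\big\langle R\,f(x+\tau,s)\,g(x-\tau,s)\big\rangle\,ds=o(1),\tag{S-10}$$

uniformly for bounded $s_1,s_2$ and for $f,g$ in compact sets. The same holds with $1$ or $\tilde R$ in place of $R$. By reflection, it holds with $L$, $\tilde L$ or $1$ if instead $\langle g\rangle=0$.

By density it is enough to take $f=e^{2\pi iky}$, $k\neq0$, and $g$ smooth. The integrand is then $e^{4\pi iks/a}\langle R\,\chi(x-\tau,s)\rangle$ with $\chi$ smooth. By (S-1),

$$\frac d{ds}\langle R\chi\rangle=\langle R\chi_s\rangle+a^{-1}\langle R\,(A-1)\chi_x\rangle+\langle G\,A\chi_x\rangle .\tag{S-11}$$

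This is bounded, because $(A-1)\chi_x=O(N^{-2})$. An integration by parts in $s$ proves (S-10). For the filtered fields one moves the convolution onto $fg$.

We now use the relative energy method [11]. Let $\lambda^\circ(x+\tau,s)$ and $\rho^\circ(x-\tau,s)$ be smooth zero-mean solutions of (3) with $\langle\lambda^{\circ2}+\rho^{\circ2}\rangle=1$. Set $L'=L-\lambda^\circ$, $R'=R-\rho^\circ$ and $Z'=L'+R'$. By (S-3),

$$\mathcal H:=2-2\langle L\lambda^\circ+R\rho^\circ\rangle=\big\langle\tfrac12(L'-R')^2+a^{-2}V(aZ')\big\rangle+O(a),$$

and therefore

$$\langle L'^2+R'^2+a|Z|^3+a^2Z^4\rangle\le C\mathcal H+O(a).\tag{S-12}$$

Equations (S-1) give

$$\mathcal H_s=2\langle\lambda^\circ_x(G-L\lambda^\circ)\rangle-2\langle\rho^\circ_x(G-R\rho^\circ)\rangle+o(1),$$

where

$$2(G-L\lambda^\circ)=Z'^2+\beta aZ^3+\big[2R(\lambda^\circ+\rho^\circ)+2L\rho^\circ-(\lambda^\circ+\rho^\circ)^2\big].$$

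Every term in the square bracket, multiplied by $\lambda^\circ_x$, averages to zero by (S-10). The second term of $\mathcal H_s$ is treated symmetrically. If $|\lambda^\circ_x|+|\rho^\circ_x|\le\Omega$, Gronwall's lemma gives

$$\mathcal H(s)\le e^{C\Omega(s-s_1)}\mathcal H(s_1)+o(1).$$

First take for $(\lambda^\circ,\rho^\circ)$ the solution $(\lambda,\rho)$ with data $(\lambda_0,\rho_0)$. Since $\mathcal H(0)\to0$, we get $\mathcal H\to0$ on every interval $[0,s_*-\delta]$. There the orbit is a smooth wave plus a remainder of energy $o(E)$. Thus $\mathcal E_K/E\le C_\delta K^{-2}+o(1)$, which shows that the threshold $t_s$ is sharp. Moreover, by the analogue of (S-11) for $L$, the field $L$ converges weakly to $\lambda$ in the moving frame also at $s=s_*$.

On $[s_*-\delta,s_*+\delta]$, with $\delta<s_*/4$, take instead the delayed solution $(\lambda^\circ,\rho^\circ)(s)=(\lambda,\rho)(s-3\delta)$. Here $\Omega\le C/\delta$, so the Gronwall factor is bounded. The limit of $\mathcal H(s_*-\delta)$ is the squared distance between $(\lambda,\rho)$ at times $s_*-\delta$ and $s_*-4\delta$. Hence

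$$\sup_I\mathcal H\le C\eta+o(1),\qquad\eta:=\delta^2\sup_{s\le s_*-\delta}\langle\lambda_y^2+\rho_y^2\rangle.\tag{S-13}$$

By the method of characteristics, $\langle\lambda_y^2\rangle=\langle\lambda_0'^2/(1-s\lambda_0')\rangle$. The function $\sup_{s\le s_*-\delta}\delta/(1-s\lambda_0')$ is bounded by $s_*$, and it tends to zero with $\delta$ outside a finite set. The same holds for $\rho$. Dominated convergence gives

$$\eta/\delta\to0\quad\text{as }\delta\to0.\tag{S-14}$$

## III. Hopf-Lax inequality and minimum principle: proof of Theorem 1

The strategy follows the coarse-graining approach to Onsager's conjecture [12] and the use of the Hamilton-Jacobi equation in [13]. The idea of estimating a flux only where a combination of densities vanishes is borrowed from the theory of contraction with shifts [14].

**The corrected primitive.** Take $\ell=1/K$ and use the variables $(y,s)$, with $y=x+\tau$. Equations (S-6) give

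$$\tilde L_s=\tilde G_y,\qquad a\tilde R_s=-(2\tilde R+a\tilde G)_y,\qquad a(\tilde L^2-\tilde R^2)_s=Y_y-\frac{\tilde r_y\sigma}{a^2},\tag{S-15}$$

where

$$\tilde G=\tfrac12\tilde Z^2+\tfrac\beta2a\tilde Z^3+\frac\sigma{2a^2},\qquad Y=2\tilde R^2+\tfrac23a\tilde Z^3+\tfrac34\beta a^2\tilde Z^4+\frac{\tilde r\sigma}{a^2}.$$

In these variables the delayed solution obeys $a\rho^\circ_s=-2\rho^\circ_y+O(a)$. Define

$$u=\tilde L-\lambda_*,\qquad v=\tilde R-\rho^\circ,\qquad z=u+v,\qquad e=z^2+v^2+a^2z^4 ,$$

and note that $\langle e\rangle\le C$. For a constant $\kappa$, to be chosen in terms of $\beta$ only, put

$$\Pi=\kappa(\tilde L^2-v^2)+\tfrac12(\rho^\circ+\lambda_*)\tilde R-\tfrac14\rho^{\circ2}.$$

From (S-15) and (S-9) we get $a\Pi_s=(F_0+F_1)_y+\Sigma$, with $\|\Sigma\|_1\le C\mathcal D+o(1)$ and

$$F_0=\tfrac12\rho^{\circ2}-(\rho^\circ+\lambda_*)\tilde R,\qquad F_1=\kappa(Y-2\tilde R^2+2v^2)-a\big[(2\kappa+\tfrac12)\rho^\circ+\tfrac12\lambda_*\big]\tilde G .$$

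Filtering does not increase Lebesgue norms, and it changes smooth functions by $o(1)$. Therefore (S-9), (S-12) and (S-13) imply $|\langle F_1\rangle|\le C(\mathcal D+\eta)+o(1)$ on $I$.

Let $\varphi$ be periodic, with $\varphi_y=\tilde L$ and $\varphi_s=\tilde G+\langle F_0\rangle$. Let $\partial^{-1}$ denote the zero-mean primitive of the zero-mean part of a function. We regard

$$\Psi=\varphi-\lambda_*y-\tfrac12\lambda_*^2s+a\,\partial^{-1}\Pi$$

as a function of $\xi=y+\lambda_*s-y_*$ and $s$. Only the last term depends on $\kappa$, and it is $O(a)$. The remaining part is uniformly Hölder continuous in $\xi$, since $\|\tilde L\|_2\le C$. By Sec. II, we can fix the additive constant so that, locally uniformly,

$$\Psi(\xi,s_*)\to\psi(\xi),\qquad \psi(0)=0,\qquad \psi'=\lambda|_{s=s_*}-\lambda_* .$$

Using the identity $\frac12\tilde Z^2+F_0-\frac12\lambda_*^2-\lambda_*u=\frac12z^2+\rho^\circ u$, we obtain

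$$\Psi_\xi=u+\kappa a(u^2-v^2)+O(a)(1+\sqrt e),\tag{S-16}$$

$$|\Psi_s-\mathcal Q_\kappa-\rho^\circ u|\le C_1(\mathcal D+\eta)+o(1)(1+e),\tag{S-17}$$

where $\Psi_s$ is taken at fixed $\xi$ and

$$\mathcal Q_\kappa=\tfrac12z^2+\tfrac\beta2az^3+\kappa\big(2v^2+\tfrac23az^3+\tfrac34\beta a^2z^4\big).\tag{S-18}$$

We shall use two values of $\kappa$. We take $C_1$ valid for both and put $\Lambda=C_1\int_I(\mathcal D+\eta)\,ds$.

**The Hopf-Lax inequality.** Choose $\kappa=3\beta/4$. Then

$$\mathcal Q_\kappa=\tfrac32\beta v^2+\tfrac12z^2\big[1+2\beta az+\tfrac98(\beta az)^2\big].$$

The bracket is at least $1/9$. Treating $|z|\ge18$ and $|z|\le18$ separately, we find $\mathcal Q_\kappa\ge\nu z-\nu^2/2-O(a)$ for all $|\nu|\le1$.

Let $m$ be a smooth compactly supported probability density in $\xi$, translated with velocity $-\nu$. By (S-16) and (S-17),

$$\frac d{ds}\int\Psi m=\int(\Psi_s-\nu\Psi_\xi)m\ge-\frac{\nu^2}2+\int(\nu v+\rho^\circ u)m-C_1(\mathcal D+\eta)-o(1).$$

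Since $\langle v\rangle=\langle\rho^\circ\rangle=0$, the time integral of the second term on the right is $o(1)$ by (S-10). We pass to the limit along the sequence and then shrink the support of $m$, using equicontinuity. This gives

$$\Psi(\xi,s)\ge\psi\big(\xi+\nu(s-s_*)\big)-\frac{\nu^2}2(s-s_*)-\Lambda-o(1),\tag{S-19}$$

uniformly for $|\xi|\le1$, $|\nu|\le1$ and $s\in I$. Changing $\kappa$ changes $\Psi$ by $O(a)$, so (S-19) also holds for the second value of $\kappa$.

**The minimum principle.** Choose $\kappa=-\mu$, with $\mu$ large. Put $\omega=\mu az$ and

$$\Gamma=u-\mu a(u^2-v^2)=z(1-\omega)-v(1-2\omega).$$

We claim that $\mathcal Q_{-\mu}\le-ce+C\Gamma^2$ for all $u,v$. Write

$$\mathcal Q_{-\mu}=z^2\Big[\frac12-\Big(\frac23-\frac\beta{2\mu}\Big)\omega\Big]-2\mu v^2-\frac34\mu\beta a^2z^4 ,$$

and take $\mu\ge\max(9\beta,101)$. There are three cases.

1. If $\omega\ge9/10$, the bracket is at most $-1/20$, and the claim follows.
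2. If $0\le\omega\le9/10$, the bracket is at most $1/2$, and $z^2\le200(v^2+\Gamma^2)$. The claim follows because $2\mu>200$.
3. If $\omega\le0$, then $|z|\le2|v|+|\Gamma|$, so $z^2\le\frac{17}4v^2+17\Gamma^2$. The coefficient of $\kappa$ in (S-18) is therefore at least
$$\tfrac19v^2+z^2\big(\tfrac49+\tfrac23az+\tfrac34\beta a^2z^2\big)-C\Gamma^2 .$$
The quadratic in $az$ has discriminant $\frac49(1-3\beta)<0$. So this expression is at least $ce-C\Gamma^2$, with $c$ independent of $\mu$. The other terms in (S-18) sum to at most $e/2$, and the claim follows on increasing $\mu$.

At a point where $\Psi_\xi=0$, equation (S-16) shows that $\Gamma^2$ and $|u|$ are $o(1)(1+e)$. The term $-ce$ then absorbs every error proportional to $e$ in (S-17), and

$$\Psi_s\le C_1(\mathcal D+\eta)+o(1)\qquad\text{wherever }\Psi_\xi=0.\tag{S-20}$$

**The rise of the minimum.** The characteristic issued from $y_*+d$ reaches, at time $s_*$, the point

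$$\xi=d-s_*[\lambda_0(y_*+d)-\lambda_*].$$

This is strictly increasing in $d$. It is $O(|d|^3)$, because $s_*\lambda_0'(y_*)=1$ and $\lambda_0''(y_*)=0$. Since $\psi'(\xi)=(d-\xi)/s_*$, there is $c_0>0$ such that $\psi(\xi)\ge c_0|\xi|^{4/3}$ near zero. For small $\delta$ set

$$\xi_0=(c_0\delta)^{3/2}\le\delta,\qquad P=c_0\xi_0^{4/3}=\xi_0^2/\delta=c_0^3\delta^2 .$$

Suppose that $\Lambda\le P/5$ along a subsequence. By (S-19) with $\nu=0$, we have $\Psi(\pm\xi_0,s)\ge4P/5-o(1)$ on $I$. The Lipschitz function $\min_{|\xi|\le\xi_0}\Psi(\xi,s)$ is at most $o(1)$ at $s_*$. While it stays below $P/2$, the minimum is attained in the interior, where (S-20) bounds its derivative. It therefore remains below $P/5+o(1)$ on all of $I$.

On the other hand, apply (S-19) at $s=s_*+\delta$, choosing $\nu$ so that $\xi+\nu\delta$ is the nearer of $\pm\xi_0$. For every $|\xi|\le\xi_0$ this gives

$$\Psi(\xi,s_*+\delta)\ge P-\frac P2-\frac P5-o(1)=\frac{3P}{10}-o(1),$$

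a contradiction. Hence

$$\liminf\Lambda\ge c_0^3\delta^2/5.\tag{S-21}$$

By (S-14), the contribution $C_1\delta\eta$ to $\Lambda$ is at most half of this once $\vartheta\le\vartheta_0$. Then (S-5) gives $\liminf K\overline{\mathcal E_K}/E\ge2c\vartheta$, for some $c>0$ independent of $\vartheta$. If (4) failed for every $\gamma$, the counterexamples with $\gamma\to0$ would form a sequence contradicting this inequality. ∎

## IV. Local conservation laws: proof of Theorem 2

We may assume that $\vartheta$ is small. Suppose that (5) holds along a sequence with $\gamma\to0$, and allow $C$ to depend on $M$. By (S-4), on $I$,

$$\|\Delta_hL\|_2^2+\|\Delta_hR\|_2^2\le C|h|,\qquad\sum_j\big[(r_{j+1}-r_j)^2+(p_{j+1}-p_j)^2\big]\le Ca^{5/2}.\tag{S-22}$$

The first inequality bounds $L$ and $R$ in the Sobolev space $H^{1/3}$, which embeds compactly in $\mathrm L^4$. By (S-11) and the Arzelà-Ascoli theorem, a subsequence converges in $C(I;\mathrm L^4)$, each field in its own moving frame. Let $U(y,s)$ be the limit of $L$. Then $U=\lambda$ at $s_*$.

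By (S-10) and density, powers of $R$ may be replaced by their spatial means when they are tested against left-moving functions. Thus (S-1) gives $U_s=\frac12(U^2)_y$.

We now derive a second conservation law. A direct check on each half cell shows that

$$\big(\tfrac12p^2+V(r)\big)_\tau=A[pV'(r)]_x,\qquad(rp)_\tau=p\,Ap_x+r\,A[V'(r)]_x.\tag{S-23}$$

Put $r^\pm=r(x\pm\frac1{2N})$ and $d(z',z)=\int_z^{z'}(z''-z)V''(z'')\,dz''$. Then

$$r\,A[V'(r)]_x=A[rV'(r)-V(r)]_x-N\big[d(r^+,r)-d(r^-,r)\big].$$

One has $0\le d\le b$ and $|d(z',z)-d(z,z')|\le C|z'-z|\,b(z,z')$. We test the last term against a smooth function $\chi(x+\tau,s)$, compactly supported in time, and shift $x$ by $\frac1{2N}$ in $d(r^-,r)$. By (S-4) and (S-22), the result is at most

$$C_\chi\Big(1+N\max_{j,s}|r_{j+1}-r_j|\Big)\int_IB(1/N)\,ds\le C_\chi\Big(\frac{a^3}{k_c}+a^{15/4}\Big)=o(a^3).$$

In the same way $p\,Ap_x=A(p^2/2)_x+o(a^3)$ after testing.

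The sum of the two laws (S-23) has density $2a^2L^2+O(a^3)$. Its flux exceeds its density by

$$pr^2+\tfrac13r^3+O(a^4)=a^3\big(\tfrac43L^3+2L^2R-\tfrac23R^3\big)+O(a^4),$$

with errors measured in $\mathrm L^1$. Replacing $A$ by the identity costs $O(a^2/N^2)=o(a^3)$. Dividing by $a^3$ and passing to the limit, we find $(U^2)_s=\frac23(U^3)_y$.

The two laws for $U$ imply the interaction identity of [15]:

$$\frac d{ds}\Big\langle\Delta_h(U^2)\int_y^{y+h}U\Big\rangle=\Big\langle\tfrac12[\Delta_h(U^2)]^2-\tfrac23\Delta_hU\,\Delta_h(U^3)\Big\rangle=-\tfrac16\|\Delta_hU\|_4^4 .$$

It is justified by mollifying both laws in $y$, since $U\in C(I;\mathrm L^4)$. The quantity being differentiated is at most $2|h|\,\|U\|_4^2\|\Delta_hU\|_2\le C|h|^{3/2}$ in modulus. Hence $\int_I\|\Delta_hU\|_4^4\,ds\le C|h|^{3/2}$.

The local variance $W=\phi*U^2-(\phi*U)^2\ge0$ satisfies

$$\sup_yW^2\le C\ell^{-2}\int_{-\ell}^\ell\|\Delta_hU\|_4^4\,dh,$$

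so $\int_I\sup_yW\,ds=O(\ell^{1/4})$. A suitable primitive $\Psi$ of $\phi*U-\lambda_*$ solves $\Psi_s=\frac12\Psi_\xi^2+\frac12W$, and it tends to $\psi$ at $s_*$ as $\ell\to0$. It therefore satisfies (S-19) and (S-20) with $\frac12\sup_yW$ in place of $C_1(\mathcal D+\eta)$. Only these properties were used to derive (S-21). Since now $\Lambda\to0$, we have a contradiction. ∎

## V. The sawtooth amplitude: derivation of formulas (6) and (7)

Let $\mathcal I=K\int_0^S\mathcal E_K/E\,ds$. Passing to a subsequence, we may assume that $\mathcal I$ converges to its lower limit and that this limit is finite. Fix $\gamma>0$, and choose $\phi_1$ and $\ell=C_\gamma/K$ so that

$$\phi(x)\le(1+\gamma)\pi Ke^{-2\pi K|x|}.$$

By (S-5), $\int_0^S\mathcal D\,ds$ is bounded. Put $W=(\phi*r^2-\tilde r^2)/a^2$. Since the amplitude tends to zero, (S-7) and (S-8) give

$$\sigma/a^2=W+o(1)(1+\mathcal D),\qquad\|\tilde r_x\sigma\|_1/a^2=o(1)\,\mathcal D .$$

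Write the variance as a double integral and use $|x-x'|+|x-x''|\ge|x'-x''|$. This gives

$$a^2W\le\tfrac12(1+\gamma)^2\pi^2K^2\int_{\mathbb R}e^{-2\pi K|h|}\|\Delta_hr\|_2^2\,dh .$$

Here $B(h)=(1+o(1))\|\Delta_hr\|_2^2$. By (S-4), the increments of $r$ and $p$ therefore contribute equally in time average, up to negligible errors. Summing a geometric series gives

$$\frac4N\sum_{m\in\mathbb Z}e^{-2\pi K|m|/N}\sin^2\frac{\pi km}N\le\frac2N\coth\Big(\frac{\pi K}N\Big)\frac{k^2}{k^2+K^2}.$$

Since $K/N\to0$, we obtain

$$\int_0^S\sup_xW\,ds\le(1+\gamma)^2\pi\,\mathcal I+o(1).\tag{S-24}$$

Take $\kappa=-\frac14-\gamma$ and $\Phi=\varphi+\kappa a\,\partial^{-1}(\tilde L^2-\tilde R^2)$, where now $\varphi_y=\tilde L$ and $\varphi_s=\tilde G+\kappa\langle Y\rangle$. By (S-15),

$$\Phi_s=\tfrac12\tilde L^2+\tilde L\tilde R-2\gamma\tilde R^2+\tfrac12W+o(1)(1+\mathcal D+\tilde L^2+\tilde R^2).\tag{S-25}$$

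At a minimum of $\Phi$ one has $\tilde L=o(1)(1+|\tilde R|)$, and hence $\Phi_s\le\frac12W+o(1)(1+\mathcal D)$. Together with (S-24), this gives

$$\min\Phi(\cdot,S)-\min\Phi(\cdot,0)\le\tfrac\pi2(1+\gamma)^2\,\mathcal I+o(1).\tag{S-26}$$

The cross term in (S-25) tends to zero against smooth test functions. Indeed, $\tilde q=\partial^{-1}\tilde r=O(a)$ satisfies $\tilde q_s=-2\tilde R$, so that

$$2\tilde L\tilde R=-(\tilde q\tilde L)_s+(\tilde q\tilde G)_y-\tilde r\tilde G .$$

For a smooth probability density $m$ on the circle and a fixed $\nu$, the argument leading to (S-19) now gives

$$\langle\Phi(\cdot,S)\,m\rangle\ge\langle\Phi(\cdot+\nu S,0)\,m\rangle-\tfrac12\nu^2S-C\gamma S\|m\|_\infty-o(1),$$

with $C$ independent of $\gamma$.

For the left TWE, we normalise $\Phi(\cdot,0)$ so that it tends to $\varphi_0=\frac{\sqrt2}{2\pi}\sin2\pi y$. We pass to the limit, then let $\gamma\to0$, and then concentrate $m$, using equicontinuity. From (S-26) we get

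$$\tfrac\pi2\liminf\mathcal I\ge\min\varphi^{HL}(\cdot,S)-\min\varphi_0,\qquad\varphi^{HL}(y,s)=\max_\nu\big[\varphi_0(y+\nu s)-\tfrac12\nu^2s\big].$$

By the Hopf-Lax formula, $\varphi^{HL}_y$ is the entropy solution of (3). It is odd about $y=3/4$ and nonnegative on $(3/4,5/4)$. So the minimum of $\varphi^{HL}$ stays at $y=3/4$, where it rises at the rate $\frac12(J/2)^2$. This proves (6).

For arbitrary data, the spatial mean of (S-25) gives

$$\langle\Phi(\cdot,S)-\Phi(\cdot,0)\rangle\ge\tfrac12\int_0^S\langle\tilde L^2\rangle\,ds-C\gamma S-o(1).$$

Moreover, $0\le\langle\Phi\rangle-\min\Phi\le\|\tilde L\|_2/\sqrt{12}+o(1)$. We insert both bounds into (S-26) and add the reflected inequality.

Since the amplitude and $\int_0^S\mathcal E_K/E\,ds$ tend to zero, (S-3) and (S-4) give $\int_0^S\langle\tilde L^2+\tilde R^2\rangle\,ds\to S$ and $\|\tilde L\|_2+\|\tilde R\|_2\le\sqrt2+o(1)$. Letting $\gamma\to0$, we obtain $\pi\liminf\mathcal I\ge S/2-1/\sqrt6$, which implies (7). ∎
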